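\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\WW{{\mathcal W}}
\newcommand\HH{{\mathcal H}}
\newcommand\eps{\varepsilon}
\newcommand\dia{\mathrm{diamond}}
\newcommand\paw{\mathrm{paw}}
\newcommand\claw{\mathrm{claw}}
\newcommand\dist{\operatorname{dist}}

\begin{document}
\title{Elusive extremal graphs from five-vertex constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Lov\'asz predicted that every solvable finite system of subgraph density constraints has a finitely forcible solution. Grzesik, Kr\'al' and L.~M.~Lov\'asz refuted it by a non-constructive argument involving graphs with up to $225$ vertices. We give an explicit counterexample with ten constraints and determine all its solutions. Seven of the constraints concern graphs with at most four vertices, and the other three forbid five-vertex graphs. We also extend the theorem of Grzesik et al.\ from subgraph densities to any countable collection of continuous graphon parameters.
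\end{abstract}

\section{Introduction}
\label{sec-intro}

A few subgraph densities usually say little about the structure of a large graph. For instance, triangle-free graphs of edge density $1/4$ include random bipartite graphs, unbalanced complete bipartite graphs and many subgraphs of blow-ups of the pentagon. Still, some of these solutions, such as the complete bipartite ones, can be singled out by prescribing finitely many further densities. This paper is about systems of constraints in which no solution can be singled out, and about how small such a system can be.

Write $d(H,G)$ for the proportion of $|H|$-element vertex sets of a graph $G$ that induce a copy of $H$. A sequence of graphs of growing order \emph{converges} if each of these densities has a limit. It is \emph{finitely forcible} if finitely many of the limit densities determine all the others among convergent sequences. Quasirandom sequences~\cite{CGW} have this property, and so do their multipartite generalizations~\cite{LSos}. Lov\'asz proposed that finitely forcible sequences suffice to solve every extremal problem on densities.

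\begin{conjecture}[{\cite[Conjecture 16.45]{Lbook}, \cite[Conjecture 7]{LS11}}]
\label{conj}
If a finite system of equations $\lim_{n\to\infty}d(H_i,G_n)=d_i$, $i=1,\ldots,\ell$, is satisfied by a convergent sequence $(G_n)_{n\in\NN}$, then it is satisfied by a finitely forcible one.
\end{conjecture}

Grzesik, Kr\'al' and L.~M.~Lov\'asz~\cite{GKL} showed that the conjecture is false. Their proof rests on the universality theorem of Cooper, Kr\'al' and Martins~\cite{CKM}. It does not exhibit the values $d_i$, and the bound that it gives on the orders of the graphs $H_i$ is $225$. Later work has strengthened the universality theorem~\cite{KLNS}, produced real-analytic finitely forcible limits~\cite{Zhang}, and encoded computation in hypergraph Tur\'an problems~\cite{LiLiu}, but we know of no smaller counterexample. This left open whether Conjecture~\ref{conj} holds for the small graphs that occur in most extremal problems.

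Our main result (Theorem~\ref{thm-main}) is that \emph{the conjecture fails already for graphs with at most five vertices}. We prescribe the densities of the triangle and of the six connected four-vertex graphs, and we set the densities of three five-vertex graphs to zero. The example is explicit, and the proof uses neither~\cite{CKM} nor~\cite{GKL}. The conjecture is true for graphs with two vertices, so only the orders three and four remain undecided.

The proof goes as follows. Four forbidden induced subgraphs force every solution to be a blow-up by cliques of a countable weighted graph of girth at least five. For such blow-ups, a linear combination of four-vertex densities is a sum of squares, in the spirit of flag algebras~\cite{Razborov}. It vanishes exactly when the weights form an eigenvector with a prescribed eigenvalue $\lambda$. The number $\lambda$ and two power sums of the weights then determine the graph, one distance level at a time. The graph has four infinite rays that are matched to each other at ever sparser levels, and only the choice of the matchings stays free. A subgraph of bounded order cannot compare two matchings that lie far apart, so no solution is finitely forcible.

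Several of these ideas have precedents. Infinitely much structural information is stored in one real number in~\cite{CKM}, and Shearer~\cite{Shearer} built trees level by level from a prescribed eigenvalue. Twisting a graph in a way that is locally invisible is a standard device in finite model theory, see e.g.~\cite{CFI}.

Our second result concerns constraints other than densities. The method of~\cite{GKL} applies to parameters that are analytic along the family of limits constructed there, such as the entropy, and its authors note that it requires differentiability. Theorem~\ref{thm-cont} removes this hypothesis and covers \emph{every countable collection of continuous parameters}. For this result we do use the family from~\cite{GKL}, but we replace the analytic part of the argument with a Borsuk--Ulam theorem for products of spheres.

Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-setup} describes the example and states the theorem that lists its solutions. We derive the main result from this theorem in Section~\ref{sec-main} and prove the theorem itself in Section~\ref{sec-force}. Continuous parameters are treated in Section~\ref{sec-cont}.

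\section{Preliminaries}
\label{sec-prelim}

We write $\NN=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. The path and the cycle with $k$ vertices are $P_k$ and $C_k$. The \emph{claw} is $K_{1,3}$, and the \emph{diamond} is $K_4$ with an edge removed. The \emph{paw} is a triangle with one pendant edge, and the \emph{bull} is a triangle with pendant edges at two different vertices. The \emph{dart} and the \emph{gem} arise by adding a vertex adjacent to everything to $P_3\cup K_1$ and to $P_4$, respectively. The ten graphs of our example form the set
\[\HH=\{K_3,\ K_4,\ \dia,\ \paw,\ \claw,\ P_4,\ C_4,\ \mathrm{bull},\ \mathrm{dart},\ \mathrm{gem}\}.\]

\subsection{Graph limits}

The facts recalled here can be found in~\cite{Lbook}. A \emph{graphon} is a symmetric measurable function $W:[0,1)^2\to[0,1]$. The \emph{$W$-random graph} on $[n]$ is generated by choosing independent uniform points $x_1,\ldots,x_n$ and then including each edge $ij$ independently with probability $W(x_i,x_j)$. For a graph $H$ on $[n]$, let $\tau(H,W)$ be the probability that this random graph equals $H$, and let $d(H,W)$ be the probability that it is isomorphic to $H$. The two differ by a positive factor depending only on $H$. We also use the homomorphism densities
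\[t(F,W)=\int_{[0,1)^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\,\mathrm{d}x.\]
The values $t(F,W)$ for connected $F$ with at most $n$ vertices determine $d(H,W)$ for all $H$ with at most $n$ vertices.

The limit densities of any convergent sequence are the densities of some graphon. Conversely, $W$-random graphs of growing order converge to $W$ almost surely. Graphons in which all densities agree are \emph{weakly isomorphic}. A graphon is \emph{finitely forcible} if finitely many densities determine it up to weak isomorphism.

\subsection{Weighted graphs}

A \emph{weighted graph} $(\Gamma,w)$ is a finite or countable simple graph $\Gamma$ with positive vertex weights $w_x$ of sum at most one. We write $D_x$ for the total weight of the neighbors of $x$. The weighted graph is \emph{$\lambda$-balanced} if $D_x=\lambda w_x$ for every vertex $x$.

To define its \emph{blow-up} $W(\Gamma,w)$, choose disjoint intervals $I_x\subseteq[0,1)$ of lengths $w_x$. The blow-up is the graphon that is equal to one on $I_x\times I_y$ whenever $x=y$ or $xy$ is an edge, and to zero elsewhere.

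\section{General setup}
\label{sec-setup}

Set $N=10^6$. Let $\pi=(\pi_k)_{k\ge2}$ be a sequence of perfect matchings of the set $[4]$. The graph $\Gamma_\pi$ consists of the following:
\begin{itemize}
\item a \emph{root} $o$ with $N$ neighbors, which are $N-1$ leaves and a vertex $v_1$;
\item a vertex $v_2$ adjacent to $v_1$;
\item four \emph{rays} $v_2v_{3,i}v_{4,i}v_{5,i}\ldots$, $i\in[4]$, which share only $v_2$;
\item the \emph{rungs} $v_{k^2,i}v_{k^2,j}$ for all $k\ge2$ and $ij\in\pi_k$.
\end{itemize}
The \emph{level} of a vertex is its distance from $o$. The graph $\Gamma_\pi$ has girth five.

We look for an eigenvector of $\Gamma_\pi$ with the value $a_0=1$ at the root, $1/\lambda$ at the leaves, and $a_n$ at the other vertices of level $n$. Put $h_n=1$ if $n\in\{4,9,16,\ldots\}$ and $h_n=0$ otherwise. Put $\beta_2=4$ and $\beta_n=1$ for $n\ne2$. The eigenvector equations at the levels $n\ge1$ are
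\begin{equation}
\lambda a_n=a_{n-1}+h_na_n+\beta_na_{n+1}.\label{eq-rec}
\end{equation}
Since $\lambda a_1=1+a_2$, the equation $\lambda=(N-1)/\lambda+a_1$ at the root becomes
\begin{equation}
\lambda^2=N+a_2.\label{eq-root}
\end{equation}

For $\lambda\in[1000,1001]$, the map
\[(\rho_n)_{n\in\NN}\mapsto\left(\frac1{\lambda-h_n-\beta_n\rho_{n+1}}\right)_{n\in\NN}\]
is a contraction of $[0,1/998]^\NN$ in the supremum norm. The coordinates of its fixed point are continuous decreasing functions of $\lambda$. The products $a_n=\rho_1\cdots\rho_n$ satisfy~\eqref{eq-rec} and
\begin{equation}
a_n/\lambda\le a_{n+1}\le a_n/998\qquad\mbox{for all }n\ge0.\label{eq-ratio}
\end{equation}
As $0<a_2<1$, exactly one $\lambda\in(1000,1001)$ satisfies~\eqref{eq-root}. From now on, $\lambda$ and $a_n$ have these values.

Let $q_k$ be the sum of the $k$-th powers of the entries of this eigenvector, and let $T_0=a_2+4\sum_{n\ge3}a_n$. These numbers do not depend on $\pi$. The entries at the neighbors of $o$ sum to $\lambda$, and each of them is at least $1/\lambda$. Together with~\eqref{eq-ratio}, this gives
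\begin{equation}
\begin{gathered}
0.99\cdot10^{-6}\le a_2\le T_0\le1.01\cdot10^{-6},\qquad q_1=1+\lambda+T_0\le1003,\\
q_3\le1+1.01\cdot10^{-3},\qquad q_4\ge1+N\lambda^{-4}=1+\lambda^{-2}-a_2\lambda^{-4}.
\end{gathered}\label{eq-q}
\end{equation}
Dividing the eigenvector by $q_1$ makes $\Gamma_\pi$ a $\lambda$-balanced weighted graph of total weight one. We denote its blow-up by $W_\pi$.

\begin{theorem}
\label{thm-force}
For each $H\in\HH$, the density $d_H=d(H,W_\pi)$ does not depend on $\pi$, and it is zero for $C_4$, the bull, the dart and the gem. Every graphon $W$ with $d(H,W)=d_H$ for all $H\in\HH$ is weakly isomorphic to $W_\pi$ for some $\pi$.
\end{theorem}

The proof is given in Section~\ref{sec-force}.

\section{Main result}
\label{sec-main}

We first show that cutting the rays between two distant levels with rungs, and reconnecting them differently, is invisible to small graphs.

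\begin{lemma}
\label{lm-twist}
For every $\pi$ and every $m\ge2$, there is a sequence $\pi'$ such that $W_\pi$ and $W_{\pi'}$ have the same densities of all graphs with at most $2m+1$ vertices, but different densities of $C_{4m+4}$.
\end{lemma}

\begin{proof}
Choose a permutation $\varphi$ of $[4]$ such that exactly one of the matchings $\pi_{m+1}$ and $\varphi(\pi_{m+1})$ is equal to $\pi_m$. Set $\pi'_k=\pi_k$ for $k\le m$ and $\pi'_k=\varphi(\pi_k)$ for $k>m$.

The graphs $\Gamma_\pi$ and $\Gamma_{\pi'}$ coincide on the levels smaller than $(m+1)^2$. On the levels larger than $m^2$, the map $v_{n,i}\mapsto v_{n,\varphi(i)}$ is a weight-preserving isomorphism between them. Call a vertex set \emph{long} if it is contained in neither of these two ranges of levels. Use the identity for sets contained in the first range, and the second isomorphism for all other sets that are not long. This is a bijection between the sets that are not long in the two graphs, and it preserves induced weighted subgraphs.

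Let $F$ be connected. The density $t(F,W_\pi)$ is the sum of $\prod_{i\in V(F)}w_{f(i)}$ over all maps $f:V(F)\to V(\Gamma_\pi)$ that send adjacent vertices to equal or adjacent vertices. The image of such a map is connected, and a connected long set has at least $2m+2$ vertices. Hence $t(F,W_\pi)=t(F,W_{\pi'})$ if $F$ has at most $2m+1$ vertices. This proves the first assertion.

No two vertices of $C_{4m+4}$ have the same closed neighborhood, so $\tau(C_{4m+4},W_\pi)$ is the analogous sum over the induced embeddings of $C_{4m+4}$ in $\Gamma_\pi$. The embeddings whose image is not long contribute equally for $\pi$ and $\pi'$. A cycle with a long vertex set contains the segments of two rays between the levels $m^2$ and $(m+1)^2$, and these two segments already have $4m+4$ vertices. So $\Gamma_\pi$ has a long induced $C_{4m+4}$ if and only if $\pi_m$ and $\pi_{m+1}$ share an edge, that is, if and only if $\pi_m=\pi_{m+1}$. Exactly one of $\Gamma_\pi$ and $\Gamma_{\pi'}$ therefore has such a cycle.
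\end{proof}

\begin{theorem}
\label{thm-main}
Let $\WW$ be the set of graphons $W$ with $d(H,W)=d_H$ for each of the ten graphs $H\in\HH$, all of which have at most five vertices. Then
\begin{itemize}
\item $\WW$ consists exactly of the graphons weakly isomorphic to some $W_\pi$, and
\item for every $W\in\WW$ and every finite set of graphs, infinitely many pairwise not weakly isomorphic members of $\WW$ agree with $W$ in the densities of these graphs.
\end{itemize}
In particular, $\WW$ is non-empty and has no finitely forcible member.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm-force}. For the second, we may assume that $W=W_\pi$. Choose $m_1\ge2$ such that the given graphs have at most $2m_1+1$ vertices, and set $m_{j+1}=2m_j+2$. Let $W_j\in\WW$ be the graphon provided by Lemma~\ref{lm-twist} for $m=m_j$. Every $W_j$ agrees with $W$ on the given graphs. If $i<j$, then $W_j$ agrees with $W$ on the cycle of length $4m_i+4$, while $W_i$ does not. So $W_i$ and $W_j$ are not weakly isomorphic.
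\end{proof}

\section{Forcing the family}
\label{sec-force}

This section proves Theorem~\ref{thm-force}. The first two subsections reduce it to a statement about $\lambda$-balanced weighted graphs, and the last two prove that statement.

\subsection{Proof of Theorem~\ref{thm-force} -- forbidden subgraphs}

Two vertices are \emph{twins} if their closed neighborhoods are equal. Each class of twins is a clique, and two classes are joined either completely or not at all. Keeping one vertex from each class gives an induced subgraph without distinct twins, which we call the \emph{quotient}. The next lemma is elementary, and we do not claim it as new.

\begin{lemma}
\label{lm-girth}
If a finite graph has no induced $C_4$, bull, dart or gem, then its quotient has girth at least five.
\end{lemma}

\begin{proof}
The quotient has no induced $C_4$, so it suffices to exclude a triangle $abc$. Say that a vertex outside the triangle \emph{singles out} $a$ if its neighborhood in the triangle is $\{a\}$ or $\{b,c\}$, and similarly for $b$ and $c$. As there are no twins, some vertex $x$ singles out a vertex of the triangle, say $a$. Another vertex $y$ is adjacent to exactly one of $b$ and $c$, and we may assume that it singles out $b$. Up to symmetry, there are three possibilities for the neighborhoods of $x$ and $y$ in the triangle.
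\begin{itemize}
\item They are $\{a\}$ and $\{b\}$. If $xy$ is an edge, then $xaby$ is an induced $C_4$. Otherwise the five vertices induce a bull.
\item They are $\{a\}$ and $\{a,c\}$. The five vertices induce a gem if $xy$ is an edge, and a dart otherwise.
\item They are $\{b,c\}$ and $\{a,c\}$. If $xy$ is an edge, then $xbay$ is an induced $C_4$. Otherwise the five vertices induce a gem.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm-force} -- the eigenvector equation}

Set $\sigma=4\lambda^2/(\lambda-1)^2$, and note that $\sigma>1$. Define
\begin{align*}
\Phi(W)={}&\lambda^2\tau(K_4,W)+\sigma\,\tau(\claw,W)+(\sigma-1)\,\tau(P_4,W)\\
&+\bigl(3\sigma-2\lambda(\sigma-1)\bigr)\tau(\paw,W)+(2\sigma-1-2\lambda\sigma)\,\tau(\dia,W).
\end{align*}
Below, $\sum_{(x,y)}$ denotes a sum over ordered pairs of adjacent vertices.

\begin{lemma}
\label{lm-sos}
Let $W$ be the blow-up of a weighted graph $(\Gamma,w)$ of girth at least five, and let $r_x=D_x-\lambda w_x$. Then
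\begin{equation}
\Phi(W)=\sum_xw_x(w_x+D_x)r_x^2+\frac{\sigma-1}2\sum_{(x,y)}w_xw_y(r_x+r_y)^2.\label{eq-sos}
\end{equation}
If $(\Gamma,w)$ is $\lambda$-balanced, then
\begin{equation}
\begin{gathered}
\tau(K_3,W)=(1+3\lambda)\sum_xw_x^3,\\
\tau(K_4,W)+3\tau(\dia,W)=(1+4\lambda+3\lambda^2)\sum_xw_x^4,
\end{gathered}\label{eq-power}
\end{equation}
and the densities of all graphs in $\HH$ are determined by $\sum_xw_x^3$, $\sum_xw_x^4$ and $\sum_{(x,y)}w_x^2w_y^2$.
\end{lemma}

\begin{proof}
Consider the sums
\begin{gather*}
S_1=\sum_xw_x^4,\qquad S_2=\sum_xw_x^3D_x,\qquad S_3=\sum_xw_x^2D_x^2,\qquad S_4=\sum_xw_xD_x^3,\\
S_5=\sum_{(x,y)}w_x^2w_y^2,\qquad S_6=\sum_{(x,y)}w_x^2w_yD_y,\qquad S_7=\sum_{(x,y)}w_xD_xw_yD_y.
\end{gather*}
Since $\Gamma$ has no triangles and no four-cycles, induced subgraphs are placed in the intervals $I_x$ as follows. A clique lies in one interval or in two adjacent ones. A diamond has its two vertices of degree three in one interval $I_y$, and the other two in the intervals of two distinct neighbors of $y$. A paw has its vertex of degree three in some $I_y$, the rest of its triangle in the interval of one neighbor of $y$, and its leaf in the interval of another. Claws and paths $P_4$ correspond to copies of the same graphs in $\Gamma$, all of which are induced. Hence
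\begin{align*}
\tau(K_3,W)&=\textstyle\sum_x(w_x^3+3w_x^2D_x),\\
\tau(K_4,W)&=S_1+4S_2+3S_5,\\
\tau(\dia,W)&=\textstyle\sum_{(x,y)}w_xw_y^2(D_y-w_x)=S_3-S_5,\\
\tau(\paw,W)&=\textstyle\sum_{(x,y)}w_x^2w_y(D_y-w_x)=S_6-S_2,\\
\tau(\claw,W)&=\textstyle\sum_yw_y\bigl(D_y^3-3D_y\sum_{x\sim y}w_x^2+2\sum_{x\sim y}w_x^3\bigr)=S_4-3S_6+2S_2,\\
\tau(P_4,W)&=\textstyle\sum_{(x,y)}w_xw_y(D_x-w_y)(D_y-w_x)=S_7-2S_3+S_5.
\end{align*}
The right side of~\eqref{eq-sos} is equal to
\[\sum_xw_x^2r_x^2+\sigma\sum_xw_xD_xr_x^2+(\sigma-1)\sum_{(x,y)}w_xw_yr_xr_y,\]
which expands to
\[(S_3-2\lambda S_2+\lambda^2S_1)+\sigma(S_4-2\lambda S_3+\lambda^2S_2)+(\sigma-1)(S_7-2\lambda S_6+\lambda^2S_5).\]
Subtracting $\Phi(W)$ leaves $\bigl(\sigma(\lambda-1)^2-4\lambda^2\bigr)(S_2+S_5)$, which is zero. This proves~\eqref{eq-sos}.

In the balanced case, $S_{1+j}=\lambda^jS_1$ for $j\le3$ and $S_{5+j}=\lambda^jS_5$ for $j\le2$. This gives~\eqref{eq-power} and the last assertion for the six graphs above. Each of the other four graphs in $\HH$ has no twins and has a cycle of length at most four, so its density in $W$ is zero.
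\end{proof}

The three sums at the end of Lemma~\ref{lm-sos} are the same for all $\Gamma_\pi$. This proves the first sentence of Theorem~\ref{thm-force}. The lemma also gives $\Phi(W_\pi)=0$.

\begin{lemma}
\label{lm-limit}
Let $W$ be a graphon in which $C_4$, the bull, the dart and the gem have density zero. If $\Phi(W)=0$, then $W$ is weakly isomorphic to the blow-up of a $\lambda$-balanced weighted graph of girth at least five.
\end{lemma}

\begin{proof}
Almost surely, the $W$-random graphs $G_n$ on $[n]$ converge to $W$ and contain none of the four graphs as an induced subgraph. Fix such a sequence. Let $\Gamma_n$ be the quotient of $G_n$, with each vertex weighted by the size of its class divided by $n$. It has girth at least five by Lemma~\ref{lm-girth}. Its blow-up $W_n$ satisfies $d(H,W_n)=d(H,G_n)+O(1/n)$ for each fixed $H$. Thus $\eps_n=\Phi(W_n)$ tends to zero.

Label the vertices of $\Gamma_n$ by $1,2,\ldots$ in non-increasing order of weight, and give the unused labels to isolated vertices of weight zero. A superscript $n$ marks quantities computed in $\Gamma_n$. After passing to a subsequence, each weight $w^n_i$ has a limit $w_i$ and each adjacency is eventually constant. Let $(\Gamma,w)$ be the limit weighted graph on $\{i:w_i>0\}$. It has girth at least five.

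We show that light vertices are incident with few edges. If $i>m$, then $w_i^n\le1/m$. If moreover $r_i^n\le1/m$, then $w_i^n+D_i^n\le(\lambda+2)/m$. The vertices with $r^n_i>1/m$ are controlled by the first sum in~\eqref{eq-sos}. We obtain
\[e_{n,m}:=\sum_{i>m}w_i^n(w_i^n+D_i^n)\le\frac{\lambda+2}m+m^2\eps_n.\]
Deleting the vertices $i>m$ changes $W_n$ on a set of measure at most $2e_{n,m}$, and so it changes $d(H,W_n)$ by at most $|H|^2e_{n,m}$. Letting first $n$ and then $m$ tend to infinity gives $d(H,W)=d(H,W(\Gamma,w))$ for every $H$.

Finally, let $w_i>0$. By~\eqref{eq-sos}, we have $(w^n_ir_i^n)^2\le\eps_n$, and so $D_i^n\to\lambda w_i$. The neighbors $j>m$ contribute at most $e_{n,m}/w_i^n$ to $D_i^n$. The same double limit gives $D_i=\lambda w_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-force} -- the first levels}
\label{sub-first}

Let $W$ satisfy $d(H,W)=d_H$ for all $H\in\HH$. Then $\Phi(W)=0$. By Lemma~\ref{lm-limit}, we may assume that $W=W(\Gamma,w)$, where $(\Gamma,w)$ is $\lambda$-balanced and has girth at least five. By~\eqref{eq-power}, we have $\sum_xw_x^k=q_k/q_1^k$ for $k=3,4$.

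Let $o$ be a vertex of maximum weight, and set $u_x=w_x/w_o$ and $\kappa=1/(q_1w_o)$. In the rest of this section, ``weight'' refers to $u$. We have
\begin{equation}
\sum_xu_x\le\kappa q_1,\qquad\sum_xu_x^3=\kappa^3q_3,\qquad\sum_xu_x^4=\kappa^4q_4.\label{eq-moments}
\end{equation}

Let $T$ be the total weight of the vertices outside the closed neighborhood of $o$. That neighborhood has weight $1+\lambda$, so
\begin{equation}
T\le T_0+(\kappa-1)q_1.\label{eq-T}
\end{equation}
All weights are at most one, so~\eqref{eq-moments} implies $\kappa\le q_3/q_4\le q_3$. By~\eqref{eq-q} and~\eqref{eq-T}, we get $T\le1.02$.

We next improve this bound. By the girth condition, each vertex $x\ne o$ has at most one neighbor in the closed neighborhood of $o$. Thus $u_x\le(1+T)/\lambda$, and
\[\kappa^4q_4\le1+(\lambda+T)\left(\frac{1+T}\lambda\right)^3\le1+\frac{1+8T}{\lambda^2}.\]
The lower bound on $q_4$ in~\eqref{eq-q} yields $(\kappa^4-1)q_4\le8T\lambda^{-2}+a_2\lambda^{-4}$. Hence $\kappa-1\le2\cdot10^{-6}\,T+10^{-18}$. Substituting this in~\eqref{eq-T} gives
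\[T\le1.02\cdot10^{-6}.\]

Let $L_2$ be the set of vertices at distance two from $o$. Summing the eigenvector equation over the neighbors of $o$ and using the girth condition, we get
\[\lambda^2=\deg(o)+\sum_{x\in L_2}u_x.\]
The last sum is at most $T<1$. Comparison with~\eqref{eq-root} shows that $\deg(o)=N$ and that $L_2$ has weight $a_2$. Each vertex of $L_2$ has weight at least $\lambda^{-2}>a_2/2$, so $L_2$ consists of a single vertex $v_2$. Its common neighbor $v_1$ with $o$ has weight $(1+a_2)/\lambda=a_1$. The other $N-1$ neighbors of $o$ are leaves of weight $1/\lambda$.

The vertices not yet identified have total weight $T-a_2\le0.04a_2$. Hence each neighbor of $v_2$ other than $v_1$ has weight between $a_2/\lambda$ and $1.04a_2/\lambda$. These weights sum to $\lambda a_2-a_1=4a_3$, which lies between $4a_2/\lambda$ and $4.02a_2/\lambda$ by~\eqref{eq-ratio}. So there are exactly four such neighbors, and we name them $v_{3,1},\ldots,v_{3,4}$.

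\subsection{Proof of Theorem~\ref{thm-force} -- the rays}

We prove the following statement by induction on $n\ge3$.
\begin{quote}
There are four paths $v_2v_{3,i}\ldots v_{n,i}$, $i\in[4]$, which share only $v_2$. Put $L_j=\{v_{j,1},\ldots,v_{j,4}\}$. For $3\le j<n$, the neighbors of $v_{j,i}$ are its two neighbors on its path and exactly $h_j$ vertices of $L_j$.
\end{quote}
The case $n=3$ was proved in Subsection~\ref{sub-first}. Suppose that the statement holds for $n$. Let $X$ be the set of the vertices that are neither on these paths nor in the closed neighborhood of $o$. Every edge leaving $X$ ends in $L_n$.

Set $b=a_{n+1}$. For $v\in L_j$ with $3\le j\le n$, set $\delta_v=u_v-a_j$, and set $\delta_{v_2}=0$. The set $L_3$ has weight $4a_3$. Summing the eigenvector equation over $L_3,\ldots,L_{n-1}$ in turn and comparing with~\eqref{eq-rec} shows that
\begin{equation}
\sum_{v\in L_j}\delta_v=0\qquad\mbox{for }3\le j\le n.\label{eq-level}
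\end{equation}

We first bound the deviations $\delta_v$ and the weight of $X$. Let $Z_k=4\sum_{j>n}a_j^k$, and let
\begin{align*}
Y_3&=\sum_{j=3}^n\sum_{v\in L_j}\delta_v^2(u_v+2a_j)+\sum_{x\in X}u_x^3,\\
Y_4&=\sum_{j=3}^n\sum_{v\in L_j}\delta_v^2(u_v^2+2u_va_j+3a_j^2)+\sum_{x\in X}u_x^4.
\end{align*}
The summand of $Y_k$ for $v\in L_j$ equals $u_v^k-a_j^k-ka_j^{k-1}\delta_v$. Hence \eqref{eq-moments} and~\eqref{eq-level} give
\[(\kappa^k-1)q_k=Y_k-Z_k\quad\mbox{for }k=3,4,\qquad\sum_{x\in X}u_x\le Z_1+(\kappa-1)q_1.\]
All the numbers $u_v$, $u_x$ and $a_j$ in $Y_3$ and $Y_4$ are at most $\theta=10^{-6}$, so a termwise comparison gives $Y_4\le2\theta Y_3$.

We claim that both $\kappa-1$ and $Y_3-Z_3$ are at most $2\theta Y_3$. If $\kappa<1$, then both are negative. If $\kappa\ge1$, then
\[\kappa-1\le(\kappa^3-1)q_3\le\tfrac34(\kappa^4-1)q_3\le(\kappa^4-1)q_4\le Y_4\le2\theta Y_3,\]
and the second term of this chain is $Y_3-Z_3$. This proves the claim. Since $Z_k\le4b^k/(1-998^{-k})$ by~\eqref{eq-ratio}, we conclude that
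\begin{equation}
Y_3\le\frac{Z_3}{1-2\theta}\le(4+10^{-5})b^3\qquad\mbox{and}\qquad\sum_{x\in X}u_x\le5b.\label{eq-X}
\end{equation}
We have $a_j\ge998b$ for $j\le n$. Therefore every $v\in L_3\cup\dots\cup L_n$ satisfies
\begin{equation}
1996\,b\,\delta_v^2+\sum_{x\in X}u_x^3\le(4+10^{-5})b^3.\label{eq-key}
\end{equation}
In particular, $|\delta_v|\le b/20$.

We next find the edges inside $L_n$. For $v\in L_n$, let $v^-$ be its predecessor on its path, $g_v$ the number of its neighbors in $L_n$, and $c_v$ the total weight of its neighbors in $X$. Subtracting~\eqref{eq-rec} from the eigenvector equation at $v$ gives
\begin{equation}
\lambda\delta_v=\delta_{v^-}+(g_v-h_n)a_n+\sum_{v'\in L_n,\,v'\sim v}\delta_{v'}+c_v-b.\label{eq-local}
\end{equation}
Since $0\le c_v\le5b$, we get $|g_v-h_n|\,a_n\le(\lambda+4)b/20+4b<55b<a_n$. Thus $g_v=h_n$ for every $v\in L_n$.

It remains to find the edges between $L_n$ and $X$. For $x\in X$, let $m_x$ be the number of its neighbors in $L_n$. Summing~\eqref{eq-local} over $L_n$ and using~\eqref{eq-level} gives
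\[\sum_{x\in X}m_xu_x=\sum_{v\in L_n}c_v=4b.\]
The eigenvector equation at $x$ gives
\begin{equation}
u_x\ge m_x\,\frac{a_n-b/20}\lambda\ge0.99\,m_xb.\label{eq-child}
\end{equation}
So the integer $\sum_xm_x^2$ is at most $4/0.99$, and hence at most $4$. By H\"older's inequality,
\[(4b)^3\le\Bigl(\sum_{x\in X}m_x^{3/2}\Bigr)^2\sum_{x\in X}u_x^3\le16\sum_{x\in X}u_x^3.\]
Thus the sum in~\eqref{eq-key} is at least $4b^3$, and the bound on the deviations improves to $|\delta_v|\le10^{-4}b$. Now~\eqref{eq-local} yields
\[|c_v-b|\le(\lambda+2)\cdot10^{-4}b<b/2\qquad\mbox{for all }v\in L_n.\]
By~\eqref{eq-child}, each $v_{n,i}$ has exactly one neighbor $x\in X$, and this neighbor has $m_x=1$. We name it $v_{n+1,i}$. These four vertices are distinct, which completes the induction.

Let $n$ tend to infinity. By~\eqref{eq-X}, the weight of $X$ tends to zero, so every vertex of $\Gamma$ is eventually identified. Hence $\Gamma$ is isomorphic to some $\Gamma_\pi$. Each deviation satisfies $|\delta_v|\le a_{n+1}/20$ for all large $n$, so it is zero. Thus $u$ is the eigenvector from Section~\ref{sec-setup}, and~\eqref{eq-moments} gives $\kappa=1$. It follows that $W$ is weakly isomorphic to $W_\pi$, and Theorem~\ref{thm-force} is proved.\qed

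\section{Continuous parameters}
\label{sec-cont}

A \emph{graphon parameter} is a real function on graphons that is invariant under weak isomorphism. We call it \emph{continuous} if it is continuous in the $L^1$-norm. All parameters continuous in the cut distance are of this kind, and so is the entropy.

\begin{theorem}
\label{thm-cont}
There are graphs $H_1,\ldots,H_\ell$ with the following property. For every sequence $f_1,f_2,\ldots$ of continuous graphon parameters, there are reals $d_1,\ldots,d_\ell$ such that
\begin{itemize}
\item the set $\WW$ of graphons $W$ with $d(H_i,W)=d_i$ for all $i\in[\ell]$ is non-empty, and
\item for every $W\in\WW$ and $r\in\NN$, continuum many pairwise not weakly isomorphic members of $\WW$ agree with $W$ in $f_1,\ldots,f_r$.
\end{itemize}
\end{theorem}

Countability cannot be dropped, since the cut distance from a fixed graphon is a continuous parameter that determines this graphon.

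\subsection{A parameterized family}

We recall what we need from~\cite{GKL}. A \emph{bounding sequence} is a sequence $P$ of triples $(p_i,l_i,u_i)$, $i\in\NN$, where $0\le l_i\le u_i\le1$ and $p_i:[0,1]^\NN\to[0,1]$ is a polynomial in finitely many variables. The partial derivatives of $p_i$ must take values in $[-1,1]$. The coefficient of the $j$-th monomial, in an enumeration fixed in~\cite{GKL}, must have absolute value at most $2^{-2^j}/9$. Put
\[A(P)=\{z\in[0,1]^\NN: l_i\le p_i(z)\le u_i\mbox{ for all }i\}.\]
The triple $(0,0,1)$ is \emph{trivial}. A \emph{$k$-strengthening} of $P$ is a bounding sequence obtained by replacing some trivial triples of $P$ at positions larger than $k$.

\begin{theorem}[Grzesik, Kr\'al' and Lov\'asz~\cite{GKL}]
\label{thm-GKL}
There are graphs $H_1,\ldots,H_\ell$ and graphons $W_P(z)$, indexed by bounding sequences $P$ and points $z\in[0,1]^\NN$, such that the following holds for every $P$.
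\begin{itemize}
\item[(a)] There is a polynomial $q$ such that $q(d(H_1,W),\ldots,d(H_\ell,W))=0$ if and only if $W$ is weakly isomorphic to $W_P(z)$ for some $z\in A(P)$.
\item[(b)] Distinct points $z$ give graphons $W_P(z)$ that are not weakly isomorphic.
\item[(c)] For every $\eps>0$, there is $k$ such that each $k$-strengthening $P'$ of $P$ satisfies
\[\dist(P,P'):=\sup_z\|W_P(z)-W_{P'}(z)\|_1\le\eps.\]
\item[(d)] The map $z\mapsto W_P(z)$ is continuous from the product topology to $L^1$.
\end{itemize}
\end{theorem}

Parts (a), (b) and (c) are Theorem~9, Lemma~20 and Lemma~22 in the arXiv version of~\cite{GKL}. Part (d) follows from Lemma~19 and Table~2 there. Indeed, the region where $W_P(z)$ depends on $z$ consists of countably many rectangles. On each of them, $W_P(z)$ is either a constant given by a polynomial in $z$, or the indicator of a subrectangle whose corners are affine functions of one value $p_i(z)$.

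\subsection{Sign changes}

Set $n_k=k2^{k-1}$, and let $\Omega=\prod_{k\in\NN}S^{n_k}$ be the product of the unit spheres of these dimensions. The group $G=\{-1,1\}^\NN$ acts freely on $\Omega$ by changing the signs of the factors. For a continuous function $F:\Omega\to\RR$ and a finite set $J\subseteq\NN$, define
\[F^J(x)=\int_GF(sx)\prod_{j\in J}s_j\,\mathrm{d}s,\]
where $G$ carries the uniform product measure. This function is continuous, and $F^J(sx)=F^J(x)\prod_{j\in J}s_j$.

The next lemma rests on the Borsuk--Ulam theorem for products of spheres~\cite{FH,Ramos}; we include the short cohomological argument. The classical Borsuk--Ulam theorem was applied to a forcing problem for permutations in~\cite{GHKKKL}.

\begin{lemma}
\label{lm-BU}
Let $F_1,F_2,\ldots:\Omega\to\RR$ be continuous. Let $Z$ be the common zero set of the functions $F_i^J$, where $i\in\NN$ and $J$ is a non-empty finite set with $\max J\ge i$. Then $Z$ is compact and non-empty. Moreover, $F_i(sx)=F_i(x)$ whenever $x\in Z$ and $s_j=1$ for all $j<i$.
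\end{lemma}

\begin{proof}
The set $Z$ is closed. By compactness, it is non-empty if, for every $m$, the functions $F_i^J$ with $i\le\max J\le m$ have a common zero. Fix all factors of $x$ after the $m$-th. These functions then form a section of a direct sum of real line bundles over $\prod_{k\le m}\RR\mathrm{P}^{n_k}$. The mod~$2$ cohomology ring of this space is $\mathbb F_2[t_1,\ldots,t_m]/(t_1^{n_1+1},\ldots,t_m^{n_m+1})$, and the line bundle for $F_i^J$ has first Stiefel--Whitney class $\sum_{j\in J}t_j$. So the top class of the direct sum is
\[\prod_{k=1}^m\ \prod_{J:\,\max J=k}\Bigl(\sum_{j\in J}t_j\Bigr)^k.\]
For each $k$, exactly $n_k$ of the linear factors have $\max J=k$. To obtain the monomial $t_1^{n_1}\cdots t_m^{n_m}$, one must take $t_m$ from all factors with $\max J=m$, then $t_{m-1}$ from all factors with $\max J=m-1$, and so on. This monomial therefore has coefficient one. The top class is non-zero, so every section has a zero~\cite[\S4]{MS}.

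If $x\in Z$, then the Fourier coefficients of the continuous function $s\mapsto F_i(sx)$ on $G$ vanish for all $J\not\subseteq[i-1]$. Hence this function depends only on $s_1,\ldots,s_{i-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-cont}}

Take the graphs from Theorem~\ref{thm-GKL}. By adding terms at the start of the sequence of parameters, we may assume that $f_i=d(H_i,\cdot)$ for $i\in[\ell]$. Identify $\Omega$ with a closed subset of $[0,1]^\NN$ by listing all coordinates and applying $y\mapsto(1+y)/2$ to each. For a bounding sequence $P$, let $Z(P)$ be the set given by Lemma~\ref{lm-BU} for the functions $F_i(z)=f_i(W_P(z))$, which are continuous by~(d). We will construct $P$ with $A(P)=Z(P)$.

We need the following observation.
\begin{itemize}
\item[$(*)$] If a compact set $B$ is disjoint from $Z(P)$, then it is disjoint from $Z(P')$ whenever $\dist(P,P')$ is small enough.
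\end{itemize}
Otherwise there are $P'_j$ with $\dist(P,P'_j)\to0$ and points $z_j\in B\cap Z(P'_j)$ that converge to some $z\in B$. By~(d), the graphons $W_{P'_j}(sz_j)$ tend to $W_P(sz)$ in $L^1$ uniformly in $s\in G$. The limits form a compact set, so the values of each $f_i$ also converge uniformly in $s$. The equations defining $Z(P'_j)$ pass to the limit and give $z\in Z(P)$, a contradiction.

A \emph{cell} is a set $B=\{z\in[0,1]^\NN:\sum_{i\le m}(z_i-c_i)^2\le\rho\}$, given by $m\in\NN$, rational numbers $c_i$ and a rational $\rho>0$. Let $B^\circ$ be the set where the inequality is strict. Every point outside a closed set lies in $B^\circ$ for some cell $B$ disjoint from that set. For small $\xi>0$, the triple
\[\Bigl(\xi\sum_{i\le m}(z_i-c_i)^2,\ \xi\rho,\ 1\Bigr)\]
is allowed in a bounding sequence, and it expresses the condition $z\notin B^\circ$. Fix such a triple for each cell, and let $B_1,B_2,\ldots$ list every cell infinitely often.

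We define bounding sequences $P_j$ and integers $k_j$ such that all triples of $P_j$ after position $k_j$ are trivial. Start with $k_0=0$, so that $P_0$ has only trivial triples. In step $j\ge1$, there are two cases.
\begin{itemize}
\item If $B_j$ meets $Z(P_{j-1})$, set $P_j=P_{j-1}$ and $k=k_{j-1}$.
\item Otherwise, use $(*)$ and~(c) to choose $k\ge k_{j-1}$ such that $B_j\cap Z(P')=\emptyset$ for every $k$-strengthening $P'$ of $P_{j-1}$. Obtain $P_j$ from $P_{j-1}$ by writing the triple of $B_j$ at position $k+1$.
\end{itemize}
In both cases, use~(c) to choose $k_j>k$ such that every $k_j$-strengthening of $P_j$ is at distance at most $1/j$ from $P_j$.

Each position changes at most once, so the sequences $P_j$ have a limit $P$. It is a $k_j$-strengthening of $P_j$ for every $j$, and so $\dist(P_j,P)\to0$. By the choice of $k$ in the second case, every cell whose triple was written is disjoint from $Z(P)$. Thus $Z(P)\subseteq A(P)$. Conversely, let $z\notin Z(P)$, and choose a cell $B$ disjoint from $Z(P)$ with $z\in B^\circ$. By $(*)$, the cell is disjoint from $Z(P_j)$ for all large $j$. Its triple is therefore written at some step, and $z\notin A(P)$. We have shown that $A(P)=Z(P)$.

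Choose $z_0\in Z(P)$ and set $d_i=d(H_i,W_P(z_0))$, so that $\WW$ is non-empty. By~(a), every $W\in\WW$ is weakly isomorphic to $W_P(z)$ for some $z\in Z(P)$. We may assume that $r\ge\ell$. Let $s\in G$ satisfy $s_1=\dots=s_r=1$. By Lemma~\ref{lm-BU}, the graphon $W_P(sz)$ agrees with $W$ in $f_1,\ldots,f_r$, and in particular it belongs to $\WW$. There are continuum many such $s$, and by~(b) no two of them give weakly isomorphic graphons.\qed

\section{Concluding remarks}
\label{sec-concl}

Theorem~\ref{thm-main} can also be phrased as an unconstrained minimization problem. Add the densities of the four forbidden graphs and the squares $(d(H,W)-d_H)^2$ for the other six graphs $H\in\HH$. The result is a linear combination of densities of eight-vertex graphs. Its minimizers are the graphons weakly isomorphic to some $W_\pi$, so none of them is finitely forcible.

The numbers $d_H$ can be computed to any precision from~\eqref{eq-rec}, \eqref{eq-root} and the formulas in the proof of Lemma~\ref{lm-sos}. We do not claim that they are rational. Theorem~\ref{thm-cont} uses the graphs from~\cite{GKL}, and we have not reduced their orders.

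We have not determined whether five is the least order for which Conjecture~\ref{conj} fails. Every edge density is attained by a constant graphon, which is finitely forcible, so the least order is three, four or five. Our proof needs five-vertex graphs only in Lemma~\ref{lm-girth}. Among graphs with no induced bull, dart or gem, the conjecture thus fails already for constraints on four vertices. It remains open whether this restriction can be removed.

\end{document}
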